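# Mirror Symmetry in Three-Dimensional Gauge Theories, Planar Graphs and the Classification of Unitary Quiver Mirror Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which three-dimensional $N=4$ unitary quiver gauge theories, with complete Higgsing and no adjoint matter, have a mirror that is again a unitary quiver. Such a mirror exists if and only if the quiver is planar and its non-Abelian nodes form linear or circular chains attached to the $U(1)$ nodes in a specified way. In that case we construct the mirror by a planar duality, and prove that Higgs and Coulomb branches are exchanged for all complex masses and Fayet-Iliopoulos parameters. In every other case, some mass deformation of the Coulomb branch has a singularity that occurs in no quiver variety. In particular, among connected quivers whose gauge groups are all non-Abelian, only the linear and circular ones have quiver mirrors.

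## 1 Introduction

Mirror symmetry of $N=4$ gauge theories in three dimensions [2] exchanges Higgs branches with Coulomb branches, and Fayet-Iliopoulos (FI) parameters with masses. Building on [3, 4], de Boer, Hori, Ooguri, Oz and Yin [1] found two large families of mirror pairs: circular quivers with gauge group $\prod_i U(k_i)$ and complete Higgsing, and Abelian theories with dual charge matrices. Linear quivers were treated in general in [5]. After Coulomb branches were defined mathematically [6], the linear and circular dualities became theorems of Nakajima and Takayama [7]. For Abelian quivers on planar graphs, the duality of charge matrices is known to be the duality of graphs (see [13]).

Further pairs can be produced by gauging flavor symmetries of known ones [8, 9]. The closest work to ours is that of Jiang, Ooi, Stone and Zhong [10]. They glue linear quivers along $U(1)$ nodes to obtain "sunshine" quivers and some extensions, and test the proposed pairs with Hilbert series. In the negative direction, Zhong [11] conjectured that a quiver containing an exceptional affine Dynkin diagram has no Lagrangian mirror. We know of no earlier necessary and sufficient condition for a unitary quiver to have a unitary quiver mirror. The aim of this paper is to give one.

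We merge all flavor nodes into one extra node of rank one and divide the gauge group by the diagonal $U(1)$ [14]. A *quiver* $Q=(\Gamma,\alpha)$ is then a connected graph with at least two nodes, multiple edges allowed, and ranks $\alpha_i\geq1$, at least one of which equals one. Nodes of rank one are *light* and the others are *heavy*. A *cluster* is a connected component of the subgraph on the heavy nodes. An *exit* of a set of nodes is an edge leaving it. Two kinds of cluster are singled out.

(1) A *fan* is a path whose exits all end on one light node, the *hub*, with the possible exception of one exit at the first node and one at the last. If the path is a single node, it may have two exceptional exits.

(2) A *wheel* is a cycle whose exits all end on one light node. Two nodes joined by a double edge count as a cycle.

We call $Q$ and $Q^\vee$ a *mirror pair* if there are a linear bijection $m\mapsto\zeta(m)$ from the complex masses of $Q$ to the complex FI parameters of $Q^\vee$ and Poisson isomorphisms

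$$\mathcal M_C(Q;m)\cong\mathcal M_H(Q^\vee;\zeta(m)),\tag{1.1}$$

graded at $m=0$, and if the same holds with $Q$ and $Q^\vee$ exchanged.

**Theorem.** *Let $Q$ be a quiver with complete Higgsing and no edge loops (adjoint matter). The following are equivalent.*

*(a) $Q$ belongs to a mirror pair of quivers.*

*(b) For every $m$, every point of $\mathcal M_C(Q;m)$ has a formal neighborhood that is Poisson isomorphic to a formal neighborhood in the Higgs branch of some unitary quiver. This quiver may depend on the point, may have loops, and need not have a light node.*

*(c) $\Gamma$ is planar and every cluster is a fan or a wheel.*

The theorem is a non-Abelian version of Whitney's result that a graph has a dual exactly when it is planar [12]. It contains the circular pairs of [1] and the planar Abelian pairs as two extreme cases, and shows that the list cannot be enlarged further. It also proves the conjecture of [11] for unitary quiver mirrors of the theories considered here. We make no statement about hyperkähler metrics, or about mirrors with other gauge groups.

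The implication (a)$\Rightarrow$(b) is immediate. Section 2 collects the facts we use about the two branches. In section 3 we construct the mirror and prove (c)$\Rightarrow$(a). In section 4 we find subtheories that are incompatible with (b), and in section 5 we deduce (b)$\Rightarrow$(c).

## 2 Quivers and Their Moduli Spaces

The complexified gauge group of $Q$ is $G=\prod_iGL(\alpha_i)/\mathbb C^*$, and each edge is a bifundamental hypermultiplet. Let $V$ and $E$ be the sets of nodes and edges. Masses lie in $\mathbb C^E$ modulo shifts of the vector multiplet scalars, that is, in $H^1(\Gamma,\mathbb C)$. FI parameters lie in $\alpha^\perp\subset\mathbb C^V$. We use the name of a node also for the corresponding basis vector of $\mathbb Z^V$.

### 2.1 Complete Higgsing

Let $\epsilon_i$ be the number of flavors seen by node $i$, minus $2\alpha_i$. Let $(\beta,\beta)=2\sum_i\beta_i^2-2\sum_{ij\in E}\beta_i\beta_j$. For $0\le\beta\le\alpha$ put $x_i=\beta_i/\alpha_i$ and

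$$\begin{aligned}f(\beta)&=\sum_{ij\in E}\big[\beta_i(\alpha_j-\beta_j)+\beta_j(\alpha_i-\beta_i)\big]-2\sum_i\beta_i(\alpha_i-\beta_i)\\&=(\beta,\beta)+\epsilon\cdot\beta\\&=\sum_{ij\in E}\alpha_i\alpha_j(x_i-x_j)^2+\sum_i\epsilon_i\alpha_i\,x_i(1-x_i).\end{aligned}\tag{2.1}$$

By Crawley-Boevey [14, Theorem 1.2 and §5], complete Higgsing at $\zeta=0$ is equivalent to

$$f(\beta)\ge2\quad\text{for all }0<\beta<\alpha .\tag{2.2}$$

We call such a quiver *good*. Taking $\beta=i$ gives $\epsilon_i\ge0$. Conversely, if all $\epsilon_i\geq 0$, the last line of (2.1) shows that $f(\beta)>0$ for $0<\beta<\alpha$. Note also that $f(\beta)\equiv\epsilon\cdot\beta$ mod 2.

### 2.2 The Coulomb Branch

We use three results about the Coulomb branch of [6].

**(C1)** It is a normal irreducible Poisson variety of dimension $2\,\mathrm{rk}\,G$, symplectic on its smooth locus. Its coordinate ring is graded by the topological charge lattice $\Lambda=\mathbb Z^V/\mathbb Z\alpha$, and the dual torus is generated by the traces of the vector multiplet scalars. At $m=0$ there is a further grading, with bracket of degree $-2$. The character is given by the monopole formula [15], [6, §2(iii)]. Each dominant flux $\lambda$ contributes a bare monopole of charge $(\sum_a\lambda_{i,a})_i$ and degree

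$$2\Delta(\lambda)=\sum_{ij\in E}\sum_{a,b}|\lambda_{i,a}-\lambda_{j,b}|-2\sum_i\sum_{a<b}|\lambda_{i,a}-\lambda_{i,b}|,\tag{2.3}$$

together with its dressings by scalars, which have degree 2.

**(C2)** Let $1\to G\to\tilde G\to K\to1$ be exact, with $K$ a torus and $\tilde G$ acting on the same matter. The Coulomb branch of $G$ is the Hamiltonian reduction of that of $\tilde G$ by the dual torus $K^\vee$. The moment map consists of the scalars of $K$ [6, Proposition 3.18].

**(C3)** Near the fiber over a value $\sigma$ of the scalars, the Coulomb branch is étale locally Poisson isomorphic to that of the centralizer of $\sigma$, coupled to the matter that stays massless [16, §2]. Masses are included in (C2) and (C3) by applying them to $G\times(\mathbb C^*)^E$.

Put $\beta^t_i=\#\{a:\lambda_{i,a}>t\}$. Writing each absolute value in (2.3) as a sum over levels $t$ gives

$$2\Delta(\lambda)=\sum_{t\in\mathbb Z}f(\beta^t).\tag{2.4}$$

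The charge of $\lambda$ is the sum of the classes of the $\beta^t$ in $\Lambda$. Let $\nu(\gamma)$ be the lowest degree of an operator of charge $\gamma$. Then $\nu(-\gamma)=\nu(\gamma)$ and $\nu(\beta)\le f(\beta)$.

In a good theory, two nontrivial levels cost at least 4. So there are no operators of degree one, and the neutral operators of degree two are the traces of the scalars. For $d=2,3$, we have $\nu(\gamma)=d$ exactly when $\gamma$ is the class of some $0<\beta<\alpha$ with $f(\beta)=d$. We call the charges with $\nu=2$ the *roots*.

### 2.3 The Higgs Branch

Here we allow an arbitrary graph $\Gamma'$ with arbitrary positive ranks. The Higgs branch is the affine quiver variety, taken reduced. It is irreducible, and near any point it is formally Poisson isomorphic to the Higgs branch of another such graph at $\zeta=0$, near the origin [17, Theorem 1.2 and §3].

At $\zeta=0$ the coordinate ring is generated by traces along closed walks [18]. It is graded by length, and by the class of the walk in $H_1(\Gamma',\mathbb Z)$, which is the flavor charge. Transposition of all fields, with a sign, is a Poisson isomorphism that preserves degrees and negates flavor charges, moment maps and $\zeta$.

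The traces of the $g$ loop hypermultiplets split off as a factor $\mathbb C^{2g}$. Let $B$ be the coordinate ring of the remaining factor. Loops at light nodes do not contribute to $B$, so we discard them when describing it. Define $\nu$ and the roots for $B$ as above, and put $\|\gamma\|=\sum_e|\gamma_e|$.

**Lemma 1.** *(i) Every charge of $B$ has $\nu(\gamma)\ge\|\gamma\|$. Every $\gamma\in H_1(\Gamma',\mathbb Z)$ whose loop coefficients are even is a charge, with $\nu(\gamma)=\|\gamma\|$.*

*(ii) The roots are the "digons" $e-e'$ formed by two parallel edges, and the vectors $\pm2\ell$ and $\pm\ell\pm\ell'$ formed by loops at one node. They form a sum of root systems of types $A$ and $C$.*

*(iii) $B$ has no elements of degree one. Its neutral elements of degree two are the flavor moment maps.*

*Proof.* The inequality in (i) and statement (iii) follow from the description of the generators, which also shows that there are no roots other than those in (ii).

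The trace around a simple cycle is nonzero. To see this, put rank one maps along the cycle and set all other fields to zero; this solves the moment map equations. The trace of a product of two loop fields is nonzero, as one sees by setting them equal to $\mathrm{diag}(1,-1,0,\dots,0)$. This gives (ii).

A class with even loop coefficients is a sum of simple cycles and vectors $\pm2\ell$ whose lengths add up to $\|\gamma\|$. Since $B$ is a domain, the product of the corresponding traces is nonzero. ∎

## 3 Duality for Planar Quivers

### 3.1 Building Blocks

We assemble quivers from *pieces*. A piece has interior nodes and has *terminals*, which are light nodes.

* An *edge piece* is an edge between two terminals.
* A *fan piece* has a path of interior nodes of ranks $k_1,\dots,k_r\geq1$, and a terminal $h$ joined by $s$ *spokes* to the nodes $p_1\le\dots\le p_s$. It may have a terminal $x$ joined by one edge to node 1, and a terminal $y$ joined by one edge to node $r$. Put $k_0=1$ if $x$ is present and $k_0=0$ otherwise, and define $k_{r+1}$ from $y$ in the same way. We require $k_1>k_0$, $k_r>k_{r+1}$, and $\epsilon_i\ge0$ at the interior nodes.
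* A *wheel piece* has a cycle of $r\ge2$ interior nodes with $\epsilon_i\geq0$, and one terminal $h$ with $s\ge2$ spokes. We extend its data periodically by $k_{i+r}=k_i$ and $p_{j+s}=p_j+r$.

For a fan or wheel piece, define

$$a_i=k_i-k_{i-1}+\max\{j:p_j<i\},\tag{3.1}$$

$$\Phi(i,j)=k_i+\sum_{j'\le j}(p_{j'}-i)_++\sum_{j'>j}(i-p_{j'})_+,\qquad l_j=\min_i\Phi(i,j).\tag{3.2}$$

For a fan the maximum of the empty set is 0, and $\Phi$ is defined for $0\le i\le r+1$ and $0\le j\le s$. The $a_i$ are the linking numbers of [4]. They are nondecreasing, since $a_{i+1}-a_i=\epsilon_i$. For a fan, $1\le a_1\le\dots\le a_{r+1}\le s-1$.

The *dual piece* $P^\vee$ has ranks $l_j$ and spokes at the positions $a_i$. The dual of a fan has $s-1$ interior nodes. The dual of a wheel has $s$, and is the circular mirror of [1]. The dual of an edge is an edge.

To check that this is well defined, note that

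$$\Phi(i,j)-\Phi(i-1,j)=a_i-j,\qquad\Phi(i,j)-\Phi(i,j-1)=p_j-i .\tag{3.3}$$

Hence $i=\max\{i':a_{i'}<j\}$ minimizes both $\Phi(\cdot,j)$ and $\Phi(\cdot,j-1)$, so $l_j-l_{j-1}=p_j-i$. This is (3.1) with $(k,p)$ and $(l,a)$ exchanged. Since also $k_i=\min_j\Phi(i,j)$, duality is an involution. The interior $l_j$ are positive by (3.2), and the excess of node $j$ is $p_{j+1}-p_j\ge0$. For a fan, (3.3) gives $l_0=k_0$, $l_s=k_{r+1}$, $l_1>l_0$ and $l_{s-1}>l_s$. So $P^\vee$ is a piece of the same kind, and it has terminals $x',y',h'$ exactly when $P$ has $x,y,h$.

We draw $P$ as a disc with its terminals on the boundary, and put the terminals of $P^\vee$ on the arcs between them. With three terminals the cyclic order is $x,x',h,y',y,h'$. If $x$ or $y$ is absent, it is omitted together with its primed partner.

Let $\mathcal C(P)$ be the Coulomb branch of $P$ regarded as a quiver with distinct terminals, and let $\sigma_t$ be the scalar of the terminal $t$. Let $\mathcal H(P)$ be the Higgs branch of $P$ with only its interior nodes gauged, and let $\mu_t$ be the moment map of the $U(1)$ at $t$. The following restates known results in the form we need.

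**Proposition 2** (Nakajima–Takayama). *There are a linear bijection $m\mapsto\zeta(m)$ from the masses of $P$ to the interior FI parameters of $P^\vee$, and graded Poisson isomorphisms of families $\mathcal C(P;m)\cong\mathcal H(P^\vee;\zeta(m))$. For either orientation of the disc they can be chosen so that*

$$\mu_{u}=\sigma_{t}-\sigma_{t'}+(\text{linear in }m)\tag{3.4}$$

*whenever the dual terminal $u$ lies on the arc from $t$ to $t'$.*

*Derivation.* For an edge, both sides are $\mathbb C^2$, and (3.4) is the relation $v_+v_-=\sigma_t-\sigma_{t'}+m$ between the two monopoles.

Otherwise, regard $h$ as the flavor node, so that $P$ is a linear or circular quiver and $\sigma_h=0$. Its Coulomb branch is the bow variety of its brane diagram [7, Theorem 6.18], and Hanany–Witten transitions are isomorphisms of bow varieties [7, Proposition 7.1]. By (3.3), $\Phi(i,j)\geq0$ is the number of D3-branes on a segment that follows the $i$th NS5-brane and the $j$th D5-brane. We can therefore move the $i$th NS5-brane to the interval after the $a_i$th D5-brane. The bow variety then becomes the Higgs branch with ranks $l_j$ and one flavor at each $a_i$ [7, Theorem 2.15]. If $x$ is present, there is one more NS5-brane at the left end. It becomes a flavor of the first node, and this flavor is $x'$. The same holds for $y$.

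These isomorphisms are Poisson, extend to the deformed families, and match the topological torus with the flavor torus [7, §§6.8–6.9], [19, §3]. They match the gradings up to a shift linear in the charge. The shift is zero because $\nu$ is even on both sides.

The $U(1)$ attached to an NS5-brane is generated by the difference of the traces of the scalars on its two sides. Up to mass terms, this gives $\mu_{x'}=\sigma_x$ and $\mu_{y'}=-\sigma_y$, and the remaining flavors add up to $\mu_{h'}=\sigma_y-\sigma_x$. Here the scalar of an absent terminal is zero. This is (3.4) for one orientation. Composing with transposition gives the other. ∎

### 3.2 Mirror Pairs

Suppose that $Q$ is obtained from a collection of pieces by identifying terminals. Call the resulting light nodes *junctions*. The *incidence graph* $\mathcal I$ has a vertex for each junction and for each piece, and an edge for each terminal. Suppose that $\mathcal I$ is connected and drawn on a sphere. Each boundary arc of a piece then lies in one face of $\mathcal I$.

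The dual quiver $Q^\vee$ is defined in two steps:

1. Put a light node in every face of $\mathcal I$.
2. Replace each piece $P$ by $P^\vee$, and attach each dual terminal to the face that contains its arc.

After thickening $\mathcal I$, the sphere is tiled by three kinds of discs: junctions, pieces and faces. The construction exchanges the first and third kinds, so $(Q^\vee)^\vee=Q$. We claim that $Q$ and $Q^\vee$ are a mirror pair.

Every good quiver satisfying (c) arises in this way. The pieces are the clusters and the edges between light nodes. The inequalities required of a fan hold because $Q$ is good and the cluster is heavy. For a wheel, $s$ is the value of $f$ on the sum of its interior nodes, so $s\geq2$. The graph $\mathcal I$ is planar, because it is obtained from $\Gamma$ by contracting clusters, deleting repeated spokes and subdividing edges.

Here is an example. Take three light nodes $u,v,w$ and two $U(2)$ nodes, joined to $(u,v,w)$ with multiplicities $(2,1,1)$ and $(1,3,1)$. These are two fans with different hubs, and no choice of framing node makes the quiver linear or circular. The graph $\mathcal I=K_{2,3}$ has three faces $\bar u,\bar v,\bar w$, where $\bar u$ is the face that does not touch $u$, and so on.

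The first fan is self-dual. It gives a $U(2)$ node joined to $(\bar u,\bar v,\bar w)$ with multiplicities $(2,1,1)$. The second has $a=(1,2)$ and $(l_1,l_2)=(2,2)$. It gives a chain $\bar w-U(2)-U(2)-\bar u$, with each $U(2)$ also joined once to $\bar v$. The quaternionic dimensions of the Coulomb and Higgs branches are $(6,8)$ for $Q$ and $(8,6)$ for $Q^\vee$. The flavor symmetry $SU(2)\times SU(3)$ of $Q$ matches the balanced nodes of $Q^\vee$.

### 3.3 Proof of the Duality

Let $G_P$ be the gauge group of $P$, modulo its own diagonal $\mathbb C^*$. The terminal components of an element of $\prod_PG_P$ form a 1-cochain on $\mathcal I$, defined up to coboundaries at the pieces. The element comes from $G$ exactly when this cochain is a coboundary. This gives an exact sequence

$$1\to G\to\prod_PG_P\to K=H^1(\mathcal I,\mathbb C^*)\to1 .\tag{3.5}$$

The boundaries of the faces generate $H_1(\mathcal I,\mathbb Z)$, and their only relation is that they sum to zero. So $K^\vee$ is a product of one $\mathbb C^*$ for each face, modulo the diagonal. By (C2), $\mathcal M_C(Q;m)$ is the reduction of $\prod_P\mathcal C(P;m)$ by $K^\vee$, with the constraints

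$$\sum_{\text{arcs }(t,t')\text{ in }F}(\sigma_{P,t}-\sigma_{P,t'})=0\qquad\text{for each face }F.\tag{3.6}$$

Apply Proposition 2 to every piece, with the orientation induced by the sphere. The product becomes $\prod_P\mathcal H(P^\vee)$, and (3.6) becomes

$$\sum_{u\text{ in }F}\mu_u=\zeta_F(m),\tag{3.7}$$

with $\zeta_F$ linear in $m$. This is the moment map equation of the light node $F$ of $Q^\vee$. The two torus actions agree because they have the same Hamiltonians. Reduction in stages now gives (1.1), compatibly with the brackets and gradings. The ring so obtained is reduced, since it is the ring of a Coulomb branch.

It remains to check that $m\mapsto\zeta(m)$ is bijective. Suppose that the interior FI parameters of all the $P^\vee$ vanish. Then on each piece $m$ is the coboundary of a shift $c_P$ of the scalars, and by (3.4) the $\zeta_F$ are, up to sign, the periods of the cochain $(c_{P,t})$ around the faces. They all vanish exactly when the shifts can be chosen to agree at the junctions, that is, when $m=0$ in $H^1(\Gamma,\mathbb C)$. So the map is well defined on $H^1(\Gamma,\mathbb C)$ and injective. The dimensions agree:

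$$b_1(\Gamma)=b_1(\mathcal I)+\sum_Pb_1(P)=(\#\text{faces}-1)+\#\{\text{interior nodes of }Q^\vee\}=|V^\vee|-1.$$

Exchanging $Q$ and $Q^\vee$ gives the other half of the duality. This proves (c)$\Rightarrow$(a).

The mirror belongs to the same class as $Q$. A loop in $Q^\vee$ would give an operator of degree one on $\mathcal M_C(Q)$, and a violation of (2.2) in $Q^\vee$ would give a nonconstant operator of degree at most one on $\mathcal M_H(Q)$. Neither exists.

## 4 Obstructions from Mass Deformations

In the rest of the paper, $Q$ is good, has no loops, and satisfies (b).

### 4.1 Minors

A *minor* of $Q$ is a quiver $Q_0$ obtained by deleting edges and nodes, lowering ranks, and splitting nodes. When a node is split, its rank and its edges are distributed among the new nodes.

**Lemma 3.** *Let $Q_0$ be a good minor of $Q$. The ring $A=\mathbb C[\mathcal M_C(Q_0)]$ is isomorphic, as a graded Poisson algebra, to the ring $B$ of section 2.3 for some graph $\Gamma'$ with some ranks. The isomorphism identifies the charge lattice of $Q_0$ with the lattice of charges of $B$, and so preserves $\nu$. If $Q_0=Q$, then $\Gamma'$ has no loops.*

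*Proof.* Give each node $i$ of $Q_0$ a generic scalar eigenvalue $\sigma_i$, with multiplicity equal to its rank. Make all other eigenvalues generic. For each edge $ij$ of $Q_0$, choose the mass that cancels $\sigma_j-\sigma_i$, and make the other masses generic. The massless theory is $Q_0$ together with $k$ free $U(1)$ vector multiplets, and $k=0$ if $Q_0=Q$.

By (C3), (b) and section 2.3, the graded Poisson algebras

$$\tilde A=A\otimes\mathbb C[\mathbb C^{2k}],\qquad\tilde B=B\otimes\mathbb C[\mathbb C^{2g}]$$

have isomorphic completions $\hat{\mathcal O}$ at the origin, for some $\Gamma'$ with $g$ loops. We must recover the gradings from $\hat{\mathcal O}$. For this we use the conjugacy of maximal tori in the group $\mathcal G$ of automorphisms of $\hat{\mathcal O}$ that rescale the bracket, as in [20, §6]. Conjugacy holds because $\mathcal G$ is an extension of a linear algebraic group by a pro-unipotent group.

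Let $T_A$ be the topological torus times a maximal torus of $Sp(2k)$. Let $T_B$ be the image of the flavor torus times a maximal torus of $Sp(2g)$. On each side, the neutral elements of degree two are exactly the Hamiltonians of the torus. Let $D_A$ and $D_B$ be the Euler vector fields.

First, $T_A\times\mathbb C^*$ is a maximal torus of $\mathcal G$. Indeed, let $\xi$ be a Poisson vector field that commutes with it. Since the symplectic form $\omega$ has weight two, $\iota_\xi\omega=\frac12d\,\omega(\xi,D_A)$ on the smooth locus. The function $\omega(\xi,D_A)$ is regular by normality, neutral, and of degree two. Hence $\xi\in\mathrm{Lie}\,T_A$.

After a conjugation we may therefore assume that $T_B\subset T_A$ and $D_B=D_A+\xi$, with $\xi\in\mathrm{Lie}\,T_A$. The eigenspaces of $D_B$ in $\hat{\mathcal O}$ are finite-dimensional and stable under $T_A\times\mathbb C^*$, so $\tilde A=\tilde B$ inside $\hat{\mathcal O}$. The Hamiltonians of $T_A$ are $T_B$-invariant and have $D_B$-degree two. Hence $T_A=T_B$.

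The lowest degrees in charge $\gamma$ for the two gradings differ by $\langle\xi,\gamma\rangle$. Both are even functions of $\gamma$, so $\xi=0$ and the gradings coincide. Comparing degree one gives $k=g$. Finally, $A$ and $B$ are both the Poisson centralizer of the degree one part, and their tori are generated by the neutral elements of degree two that lie in this centralizer. ∎

### 4.2 Forbidden Minors

We now show that none of the following quivers can be a minor of $Q$. In each case we check that the quiver is good, and then compare its function $\nu$ with Lemma 1.

Two consequences of Lemma 1 will be used repeatedly.

**(S)** If $\kappa,\rho,\rho+\kappa,\rho+2\kappa$ are roots, then $\rho$ and $\rho+2\kappa$ are of the form $\pm2\ell$. Indeed, in the Euclidean norm on edges, the roots $\pm2\ell$ have square 4 and the others have square 2, while $|\rho|^2+|\rho+2\kappa|^2=2|\rho+\kappa|^2+2|\kappa|^2\ge8$.

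**(T)** Suppose that $\Gamma'$ has no digons. Then two charges of degree three that lie outside the span of the loops cannot differ by $2\ell$. Indeed, the non-loop part of each has length at least three, so neither has a loop part.

**Kuratowski graphs.** Let $Q_0$ be a subdivision $\Gamma_0$ of $K_5$ or $K_{3,3}$, with all ranks one. It is good, and $\nu(\gamma)=\sum_{ij}|\gamma_i-\gamma_j|$. By Lemma 1(i), this equals $\|\gamma\|$ on a lattice of full rank in $H_1(\Gamma',\mathbb R)$. The two piecewise linear norms therefore coincide, and so do their hyperplanes of non-smoothness. The matroid of $\Gamma_0$ is thus a restriction of the cographic matroid of $\Gamma'$, and is itself cographic. By Whitney's theorem [12], $\Gamma_0$ is planar, a contradiction.

**Affine $D$ and $E$ diagrams.** For an affine Dynkin diagram with its null vector as ranks, $f(\beta)=(\beta,\beta)$. The quiver is good, and its roots form the finite root system. Identifying some non-adjacent light nodes restricts $f$ to the vectors that agree on those nodes. The result is still good, and its roots are those in the corresponding subspace. If they contain a $D_4$ subsystem, they have a component of type $D$ or $E$, contrary to Lemma 1(ii).

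This excludes $\tilde D_4$. It also excludes $\tilde E_6,\tilde E_7,\tilde E_8$ with any identification of light nodes, since the $D_4$ around the branch node survives.

For $r\geq2$, let $D_r^j$ be the diagram $\tilde D_{r+3}$, which has $r$ nodes of rank two, with the two light nodes identified at $j$ of its two ends. In the standard coordinates of $D_{r+3}$, each identification sets one coordinate to zero, so the roots form $D_{r+3-j}$. This excludes every $D_r^j$ except $D_2^2$.

**The quiver $D_2^2$.** This is $u=p-q=v$, with ranks $(1,2,2,1)$, where $=$ denotes a double edge. Its roots form $D_3=A_3$. By Lemma 1(ii), $\Gamma'$ has no loops, and its roots come from four parallel edges $e_1,\dots,e_4$.

Suppose both ends of these edges were heavy. The Higgs branch would then contain the injective image of the quiver variety with four parallel edges and ranks $(2,2)$. That variety has dimension $2-(\beta,\beta)=18$ for $\beta=(2,2)$ [14], whereas $\mathcal M_C(D_2^2)$ has dimension 10. So one end is light.

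The charge $\gamma=(1,2,2,0)$ is not a root. It is a sum of two roots in two ways:

$$\gamma=(1,1,1,0)+(0,1,1,0)=(1,2,1,0)+(0,0,1,0).$$

Hence $\gamma=e_1+e_2-e_3-e_4$ after relabeling. Traces factorize at a light node, so $B$ has at most two independent elements of this charge in degree four. But $A$ has at least three, because the fluxes

$$(1;\,1,1;\,1,1;\,0),\qquad(1;\,2,0;\,2,0;\,0),\qquad(1;\,1,1;\,2,0;\,0)$$

all have charge $\gamma$ and $2\Delta=4$. This is a contradiction.

**The quiver $X_1$.** This is a node $p$ of rank two, joined to light nodes $u,v,w$ with multiplicities $(2,2,1)$. Here $f=3$ if $\beta_p=1$, and $f=4\beta_u+4\beta_v+2\beta_w$ if $\beta_p=0$. The case $\beta_p=2$ follows from $f(\alpha-\beta)=f(\beta)$. So $X_1$ is good, and its only roots are $\pm w$.

If $\Gamma'$ had a loop, then $w=\pm2\ell$, contradicting (T) for $p$ and $p+w$. So there are no loops, and $w=e-e'$ is a digon. The charges $p$, $p+u$, $p+w$ and $p+u+w$ have degree three, so they are triangles.

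A triangle $\tau$ for which $\tau+w$ is also a triangle has one of the two forms $\pi-e$ and $e'-\pi$, where $\pi$ is a path of length two parallel to $e$. If $p$ and $p+u$ have different forms, then $u=\pm(e+e'-\pi-\pi')$. If they have the same form, then $-v=2p+u+w=\pm(e+e'-\pi-\pi')$. This vector has length 6, but $\nu(u)\le4$ and $\nu(v)\le4$.

**The quiver $X_2$.** This is a node $p$ of rank two, joined to light nodes $u,v$ with multiplicities $(3,3)$. Here $f=4$ if $\beta_p=1$, and $f\geq6$ for the other $0<\beta<\alpha$. So $\Gamma'$ has no loops, has $b_1=2$, and has no cycle shorter than four. The four pairwise non-proportional charges $p,\,p+u,\,u,\,v$ have $\nu\le6<8$, so each is a simple cycle. But a graph with $b_1=2$ has at most three simple cycles.

**The quiver $X_3$.** This is $u-p=q-v$, with ranks $(1,2,2,1)$ and $\epsilon=(0,1,1,0)$. If $\beta_p=\beta_q$, then $f$ is even and positive. Otherwise the last line of (2.1) gives $f>2$. So $X_3$ is good, and all its roots lie in the span of $u$ and $\kappa=p+q$ in $\Lambda$.

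The charges $\kappa,u,u+\kappa,u+2\kappa$ are roots. By (S), $u=\pm2\ell$, and the span of the roots is the span of the loops. In particular there are no digons. The charges $p$ and $p+u$ have degree three and lie outside this span, which contradicts (T).

**The quivers $X_4$.** Take a cycle of length $L\ge2$ with one node $c$ of rank three and all other nodes of rank two. Attach a tail $u-t-c$, where $u$ and $t$ have ranks 1 and 2.

The excess vanishes except at the neighbors $a,b$ of $c$ on the cycle, where it is 1. For $L=2$ these neighbors coincide and the excess is 2. Thus $f$ can be odd only when $\beta_a+\beta_b$ is odd. In that case, in the last line of (2.1), some edge between rank two nodes of the cycle contributes at least 1, and one of $a,b$ contributes $\frac12$. So $f\neq1$ and the quiver is good.

Let $\kappa$ be the sum of the nodes of the cycle. Then $f(\kappa)=2$, and $f(\rho+j\kappa)=2$ for $j=0,1,2$ and for both $\rho=t$ and $\rho=t+u$. By (S), both $t$ and $t+u$ are of the form $\pm2\ell$. Their difference $u$ is a root, which is impossible.

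One further configuration is excluded by applying Lemma 3 to $Q$ itself.

**The cluster $Z$.** Suppose that a cluster of $Q$ consists of two nodes $p,q$ of rank two joined by $n\ge3$ edges, and that it has $w$ exits. For $Q_0=Q$ the graph $\Gamma'$ has no loops, so $\nu=\|\cdot\|$ is homogeneous. With $\kappa=p+q$ this gives $\nu(\kappa)=\frac12\nu(2\kappa)\le\frac12f(2\kappa)=w$.

Now take any flux of charge $\kappa$, normalized to vanish on the light nodes. The other clusters contribute nonnegatively to (2.3), since $Q$ is good. The exits contribute at least $w$. Put $d=|\lambda_{p,1}-\lambda_{p,2}|+|\lambda_{q,1}-\lambda_{q,2}|$, which is at least 2 by parity. Each of the $n$ edges contributes at least $d$, by the triangle inequality, and the vector multiplets contribute $-2d$. Hence $\nu(\kappa)\ge w+2$, a contradiction.

## 5 Criterion for Existence of a Quiver Mirror

We can now prove (b)$\Rightarrow$(c). The graph $\Gamma$ is planar, since otherwise Kuratowski's theorem would give a forbidden minor. It remains to show that a cluster $H$ is a fan or a wheel.

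We will often take a path in $H$, lower its ranks to two, and keep two further edges at each end of it, lowering their endpoints to rank one. If two of these edges end on the same heavy node, we split that node into two light ones.

### 5.1 Clusters with a Cycle

Let $C$ be a shortest cycle in $H$. It has at least one exit. We distinguish three cases.

(i) *$C$ has two exits that do not end on the same light node.* Suppose that the starting points of these exits are joined by an arc of $C$, possibly a single node, that misses some node of $C$. This arc, the two exits and the two adjacent edges of $C$ give an affine $D$ diagram. If there is no such arc, then $C$ has length two and the exits start at different nodes. This gives $X_3$.

(ii) *All exits of $C$ end on one light node.* Then $C$ contains every node of $H$, and $H$ is a wheel unless it has a further edge. By the minimality of $C$, a further edge can occur only if $H$ consists of two nodes $p,q$ joined by at least three edges.

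If both have rank two, this is $Z$. Otherwise let $\alpha_q\ge3$. If $p$ has an exit, split three light nodes off $q$ to get $\tilde D_4$. If $q$ has an exit, split $q$ into nodes of ranks two and one to get $X_3$.

(iii) *$C$ has exactly one exit, and it ends on a heavy node.* Let the exit start at $c\in C$. Follow it through heavy nodes of degree two, along a path $c=q_0,q_1,\dots,q_n$, until $q_n$ is light or has a different degree. The node $q_n$ cannot be a heavy leaf, since $\Gamma$ has a light node.

If $q_n$ is heavy, it has degree at least three. The path, two edges of $C$ at $c$ and two further edges at $q_n$ then give $D^0_{n+1}$ or $D^1_{n+1}$.

If $q_n$ is light, then $n\ge2$. The conditions $\epsilon\ge0$ say that the ranks along the path are convex, so they increase strictly from $q_n$ to $c$. Thus $\alpha_c\ge3$, and $C$ together with $q_1$ and $q_2$ gives $X_4$.

So a cluster with a cycle is a wheel.

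### 5.2 Branched Trees

Suppose that $H$ is a tree with a node $c$ that has at least three heavy neighbors. If $c$ has degree at least four in $\Gamma$, we get $\tilde D_4$. If another node of $H$ has degree at least three in $\Gamma$, the path from $c$ to that node gives $D_r^0$ or $D_r^1$ with $r\ge2$.

Otherwise $H$ and its exits form a star with three legs. Each leg ends in a heavy leaf or a light node, and the light ends may coincide. Let the legs have $n_1\le n_2\le n_3$ nodes, counting light ends.

List the ranks along a leg from its end up to $c$, and put 0 in front. This sequence is convex, with increments at least one. So the $j$th node from the end has rank at least $j$. Moreover, the rank $b_i$ of the neighbor of $c$ on leg $i$ satisfies

$$b_i\le\frac{n_i}{n_i+1}\,\alpha_c .\tag{5.1}$$

The condition $\epsilon_c\ge0$ reads $b_1+b_2+b_3\ge2\alpha_c$. It follows that $\sum_i1/(n_i+1)\le1$, which leaves three possibilities.

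* If $n_1\ge2$, the lower bounds on the ranks give $\tilde E_6$.
* If $n_1=1$ and $n_2\ge3$, they give $\tilde E_7$, since $b_1\geq2$.
* If $n_1=1$, $n_2=2$ and $n_3\ge5$, then $\alpha_c\ge6$. Using (5.1) and $b_3\le\alpha_c-1$, we find $b_1\ge\alpha_c/3+1\ge3$ and $b_2\ge\alpha_c/2+1\ge4$. The outer node of the second leg has rank at least $2b_2-\alpha_c\ge2$. This gives $\tilde E_8$.

In each case some light nodes may be identified, and the minor is forbidden. So a cluster without a cycle is a path.

### 5.3 Paths

First let $H$ be a single node, joined to distinct light nodes with multiplicities $m_1\ge m_2\ge\cdots$. It is a fan exactly when $m_2+m_3+\dots\le2$. If this fails, the multiplicities dominate $(1,1,1,1)$, $(2,2,1)$ or $(3,3)$. These give $\tilde D_4$, $X_1$ and $X_2$.

Now let $H$ have nodes $1,\dots,r$ with $r\ge2$. For an inner node $i$, let $S_i$ be the set of light nodes $h$ such that all exits at $i$ end on $h$. For an end node, let $S_i$ be the set of $h$ such that all but at most one of its exits end on $h$. Then $H$ is a fan exactly when the $S_i$ have a common element.

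Each $S_i$ is nonempty. For an inner node, exits to two different light nodes would give $\tilde D_4$. For an end node with $S_i$ empty, the multiplicities of the exits would dominate $(1,1,1)$ or $(2,2)$. Together with the heavy neighbor, these give $\tilde D_4$ or $X_1$.

Each $S_i$ is therefore the set of all light nodes, a single node, or a pair, and a pair occurs only at an end node. If the total intersection is empty, two of the sets are already disjoint. Indeed, either some $S_i$ is a single node missing from another set, or the only proper subsets are the two pairs at the ends.

Let $S_i$ and $S_j$ be disjoint, with $i<j$. If $i=1$, choose two exits at $i$ that end in $S_i$. If $i>1$, choose one such exit and the edge to $i-1$. Make the corresponding choice at $j$. The endpoints chosen at $i$ differ from those chosen at $j$. The path from $i$ to $j$ therefore gives one of the quivers $D_{j-i+1}^{\,0}$, $D_{j-i+1}^{\,1}$, $D_{j-i+1}^{\,2}$, all of which are forbidden.

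Hence $H$ is a fan. This completes the proof of the theorem. ∎

In particular, take a good framed quiver without adjoint matter, whose gauge nodes form a connected graph and all have rank at least two. It has a single light node and a single cluster, so it has a quiver mirror if and only if it is linear or circular. At the other extreme, a good Abelian quiver has a quiver mirror if and only if it is planar. The Abelian dual given in [1] still exists in the non-planar case, but no unitary quiver, Abelian or not, can replace it.

## References

[1] J. de Boer, K. Hori, H. Ooguri, Y. Oz and Z. Yin, *Mirror symmetry in three-dimensional gauge theories, SL(2,Z) and D-brane moduli spaces*, hep-th/9612131.

[2] K. Intriligator and N. Seiberg, *Mirror symmetry in three dimensional gauge theories*, hep-th/9607207.

[3] J. de Boer, K. Hori, H. Ooguri and Y. Oz, *Mirror symmetry in three-dimensional gauge theories, quivers and D-branes*, hep-th/9611063.

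[4] A. Hanany and E. Witten, *Type IIB superstrings, BPS monopoles, and three-dimensional gauge dynamics*, hep-th/9611230.

[5] D. Gaiotto and E. Witten, *S-duality of boundary conditions in N=4 super Yang-Mills theory*, arXiv:0807.3720.

[6] A. Braverman, M. Finkelberg and H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional N=4 gauge theories, II*, arXiv:1601.03586.

[7] H. Nakajima and Y. Takayama, *Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type A*, arXiv:1606.02002.

[8] A. Kapustin and M. Strassler, *On mirror symmetry in three dimensional Abelian gauge theories*, hep-th/9902033.

[9] A. Dey, A. Hanany, P. Koroteev and N. Mekareeya, *Mirror symmetry in three dimensions via gauged linear quivers*, arXiv:1402.0016; A. Dey, *Three dimensional mirror symmetry beyond ADE quivers and Argyres-Douglas theories*, arXiv:2004.09738.

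[10] L. Jiang, J. E. Z. Ooi, R. Stone and Z. Zhong, *Bootstrapping mirror pairs: the beginning of the end*, arXiv:2510.14489.

[11] Z. Zhong, *A bound on 3d mirror pairs*, arXiv:2411.14531.

[12] H. Whitney, *Non-separable and planar graphs*, Trans. Amer. Math. Soc. 34 (1932) 339.

[13] T. Hausel and B. Sturmfels, *Toric hyperkähler varieties*, math/0203096.

[14] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001) 257.

[15] S. Cremonesi, A. Hanany and A. Zaffaroni, *Monopole operators and Hilbert series of Coulomb branches of 3d N=4 gauge theories*, arXiv:1309.2657.

[16] A. Weekes, *Quiver gauge theories and symplectic singularities*, arXiv:2005.01702.

[17] G. Bellamy and T. Schedler, *Symplectic resolutions of quiver varieties*, arXiv:1602.00164.

[18] L. Le Bruyn and C. Procesi, *Semisimple representations of quivers*, Trans. Amer. Math. Soc. 317 (1990) 585.

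[19] R. Rimányi and Y. Shou, *Bow varieties: geometry, combinatorics, characteristic classes*, arXiv:2012.07814.

[20] C. Xu, Z. Zhuang and H. Guenancia, *Stable degeneration, non-degenerate forms, and Kaledin's conjecture*, arXiv:2606.02401.
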